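\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Dynamics of self-gravitating bodies in scalar-tensor theory\\ and the limits of the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a body with gravity of its own fall like a test body in a scalar-tensor theory? We address this question with exact inequalities between the scalar charge, the mass and the surface redshift $z$ of a body. They rest on energy conditions and need neither an equation of state nor a weak-field expansion. For log-convex couplings, the charge-to-mass ratio of a stationary body of any shape and spin is at most $(1+z/2)/(1+z)$ times the test-body value. For spherical bodies we find the optimal bound and extend it to all single-field theories with a non-negative Nordtvedt parameter. In particular, every such body violates the equivalence principle in Barker's theory, where the post-Newtonian violation vanishes.
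\end{abstract}

{\footnotesize{\bf Keywords:} Scalar-tensor theories; Scalar charge; Equivalence principle; Positive mass theorem.}

\section{Introduction}

In the theories of Jordan, Brans and Dicke \cite{Jordan,BD} and in their multi-field extension \cite{DEF}, the fall of a small body is governed by the ratio of its scalar charge to its mass \cite{Eardley,Gralla10,Gralla13}. Obukhov and Puetzfeld \cite{OP14,OP16} derived the multipolar dynamics of test bodies and showed that this ratio is the same for all of them; see also \cite{Hui}. They left open how charge and mass are related beyond the test-body approximation. In the recent pole-dipole theory of compact bodies \cite{Lestingi}, the charge is again an input.

At first post-Newtonian order the relation is given by the Nordtvedt effect \cite{Nordtvedt,Will}, which vanishes in Barker's theory \cite{Barker}. Stronger fields have been treated by expansions in the compactness or the coupling \cite{DEF,HB}, and by stellar models and approximately universal fits \cite{Yagi,Kumaran}. Inequalities of Buchdahl type for the compactness of fluid spheres were studied in \cite{Tsuchida}. We know of no earlier estimate of how large the violation of the equivalence principle must be that holds at any field strength and without a matter model. Here we prove such estimates, first for stationary bodies without spatial symmetry and then, in optimal form, for spherical ones.

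\section{Scalar-tensor theory}

We use the signature $(-+++)$ and units $G=c=1$. In the Einstein frame the action is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R-2g^{ab}\gamma_{AB}\partial_a\varphi^A\partial_b\varphi^B-4U\right)+I_{\rm m}[\psi,\Omega^2g_{ab}],
\end{equation}
where $\gamma_{AB}$, $U$ and $\Omega>0$ are functions of the scalars $\varphi^A$. This is the class of \cite{OP16}, whose coupling function is $F=1/\Omega$ and whose Einstein-frame kinetic matrix is $2\gamma_{AB}$. We take $\gamma_{AB}$ positive definite. It is then a Riemannian metric on the space of scalars (the target), with product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$ and covariant derivative $\nabla_A$. The coupling vector is $\alpha_A:=\partial_A\ln\Omega$.

For $U=0$ the field equations read
\begin{align}
R_{ab}&=2\langle\partial_a\varphi,\partial_b\varphi\rangle+8\pi\left(T_{ab}-\tfrac12Tg_{ab}\right),\label{E1}\\
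g^{ab}D_a\partial_b\varphi^A&=-4\pi\alpha^AT,\label{E2}
\end{align}
where $D_a$ includes the target connection.

For $0\le\lambda\le1$ we say that a theory belongs to the class $C_\lambda$ if
\begin{equation}
e^Ae^B\nabla_A\alpha_B\ge-\lambda\left(1+\langle\alpha,e\rangle^2\right)\quad\text{for all unit vectors }e^A.\label{Cl}
\end{equation}
The class $C_0$ consists of the theories with convex $\ln\Omega$. It contains Brans-Dicke theory, where $\alpha$ is constant and $\alpha^2=1/(2\omega+3)$. The widest class, $C_1$, is given by $\nabla_A\nabla_B\Omega+\Omega\gamma_{AB}\ge0$. For a single canonical field the Nordtvedt parameter is \cite{DEF,Will}
\begin{equation}
\eta=\frac{2\alpha^2\,(1+\alpha^2+d\alpha/d\varphi)}{(1+\alpha^2)^2}.\label{eta}
\end{equation}
Where $\alpha\ne0$, the condition $C_1$ therefore means $\eta\ge0$. Barker's theory, $\Omega=\cos\varphi$, has $\eta\equiv0$.

\section{Equations of motion}

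We quote the following result. In the limit of small size at fixed compactness, a body moves in the external fields according to
\begin{equation}
\frac{Dv^a}{ds}=-(g^{ab}+v^av^b)\,q_A\nabla_b\varphi^A,\qquad q^A:=\frac{Q^A}{M}.\label{eom}
\end{equation}
The mass $M$ and the charge $Q^A$ are read off from the stationary field of the isolated body, whose scalars tend to the local external value $\varphi_0$. The potential $U$ scales out of this isolated field. Equation (\ref{eom}) was derived from the field equations in \cite{Gralla10,Gralla13}; for its multi-field form see \cite{DEF}.

The monopolar law of \cite{OP16} is the case $q^A=\alpha_0^A:=\alpha^A(\varphi_0)$. Thus a body falls like a test body in every external field precisely when $q^A=\alpha_0^A$. Near a weakly gravitating source, its acceleration is that of a test body multiplied by
\begin{equation}
\mu=\frac{1+\langle\alpha_0,q\rangle}{1+|\alpha_0|^2}.\label{mu}
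\end{equation}
Our task is to bound $q^A$. We write $q$ for its norm.

By a \emph{body} we mean a smooth stationary solution of (\ref{E1})--(\ref{E2}),
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N>0,
\end{equation}
with the following three properties.

(i) The slices $t=\text{const}$ are maximal and complete, with no boundary and with one asymptotically flat end. Maximality is automatic for static and for circular axisymmetric fields; for the general case see \cite{CW}.

(ii) In the rest frame, and in normal coordinates at $\varphi_0$,
\begin{equation}
N\simeq1-\frac Mr,\quad h_{ij}\simeq\Bigl(1+\frac{2M}r\Bigr)\delta_{ij},\quad\beta^i\simeq0,\quad\varphi^A\simeq\varphi_0^A-\frac{Q^A}r.\label{asym}
\end{equation}
The errors are $O(r^{-1-\epsilon})$, with the corresponding decay of two derivatives. That the same $M$ occurs twice is the equality of the Komar and ADM masses \cite{Beig}.

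(iii) The matter has compact support, $\rho:=T_{ab}n^an^b\ge0$ is not identically zero, and $P:=h^{ab}T_{ab}\ge0$. Here $n^a$ is the unit normal to the slices. For a static fluid $P=3p$, but in general the stresses may be anisotropic.

Let $K_{ij}$ be the extrinsic curvature and $\Pi^A:=n^a\partial_a\varphi^A$. The Hamiltonian constraint and the lapse equation are
\begin{align}
R_h&=16\pi\rho+|K|^2+2|\Pi|^2+2|\nabla\varphi|^2,\label{ham}\\
\Delta N&=N\left[4\pi(\rho+P)+|K|^2+2|\Pi|^2\right].\label{lapse}
\end{align}
Integration of (\ref{lapse}) with the volume element $dV$ of $h_{ij}$ gives
\begin{equation}
M=\int N(\rho+P)\,dV+{\cal K},\qquad{\cal K}:=\frac1{4\pi}\int N\left(|K|^2+2|\Pi|^2\right)dV.\label{komar}
\end{equation}
The term ${\cal K}\ge0$ vanishes for static bodies. Clearly $M>0$, and the maximum principle gives $N<1$. We define the surface redshift $z>0$ by
\begin{equation}
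\frac1{1+z}=N_s:=\max\{N:\ \text{support of the matter}\}.
\end{equation}
For a static body this is the least Einstein-frame redshift of any of its points.

\section{Virial inequality}

We first show that a redshifted body must contain a definite amount of pressure. The tool is the positive mass theorem \cite{SY,Witten,Bartnik}: a complete asymptotically flat three-manifold without boundary, whose scalar curvature is non-negative and integrable, has non-negative ADM mass. The idea of applying it to a conformally rescaled slice of a star comes from work on static fluids in general relativity \cite{LM,Simon}. A different virial inequality for such fluids is given in \cite{Simon}.

Besides (\ref{asym}) and (iii), we use only two consequences of the field equations:
\begin{equation}
R_h\ge16\pi\rho,\qquad\Delta N\ge4\pi N(\rho+P).\label{two}
\end{equation}
Since $\rho\ge0$ has compact support, the equation $\Delta u=2\pi\rho u$ has a positive solution with $u\simeq1-m/(2r)$ at infinity \cite{SY,Bartnik}. The metric $u^4h_{ij}$ has scalar curvature $u^{-4}(R_h-16\pi\rho)\ge0$ and mass $M-m$. Hence $m\le M$. Multiplying the equation for $u$ by $u$ and integrating, we find
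\begin{equation}
M\ge m=\int\Bigl(\frac{|\nabla u|^2}{2\pi}+\rho u^2\Bigr)dV.\label{pmt}
\end{equation}

Next put $v=1-u$ and $\Phi=1-N>0$, and integrate the ground-state identity
\[
|\nabla v|^2-\nabla\Bigl(\frac{v^2}\Phi\Bigr)\cdot\nabla\Phi=\Bigl|\nabla v-\frac v\Phi\nabla\Phi\Bigr|^2\ge0.
\]
The surface term is $O(1/r)$, because $v=O(1/r)$ and $\Phi\simeq M/r$. This gives the Hardy inequality $\int|\nabla u|^2dV\ge\int(1-u)^2(1-N)^{-1}\Delta N\,dV$. With (\ref{two}) and (\ref{pmt}),
\[
M\ge\int\Bigl[\frac{2N(\rho+P)}{1-N}(1-u)^2+\rho u^2\Bigr]dV.
\]
For $a,b\ge0$ with $a+b>0$, the minimum of $a(1-u)^2+bu^2$ over $u$ is $ab/(a+b)$. The unknown function $u$ thus drops out:
\begin{equation}
M\ge\int\frac{2N\rho\,(\rho+P)}{(1+N)\rho+2NP}\,dV.\label{vir}
\end{equation}
The integrand is set to zero where $\rho=0$. Since $2N\le1+N$, it is at least $2N\rho/(1+N)$, and so
\begin{equation}
\int N\rho\,dV\le\frac{1+N_s}2\,M.\label{vir2}
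\end{equation}
In the Newtonian limit of general relativity, (\ref{vir}) and (\ref{komar}) combine to $\int P\,dV\ge\frac12\int\rho\,\Phi\,dV$. Equality here is the virial theorem.

\section{Bodies of arbitrary shape}

In this section we assume $P\le\rho$, that is $T\le0$, and set
\[
D:=\int N(\rho-P)\,dV.
\]
From $D\le\int N\rho\,dV$ and (\ref{vir2}) we have at once
\begin{equation}
\frac DM\le\frac{1+z/2}{1+z}.\label{D1}
\end{equation}
For a second bound, let $\zeta=(\rho-P)/(\rho+P)\in[0,1]$. The integrand of (\ref{vir}) is $N(\rho+P)$ times
\[
\frac{2(1+\zeta)}{1+3N+(1-N)\zeta}\ \ge\ \frac2{1+3N_s}+\frac{4N_s\,\zeta}{(1+N_s)(1+3N_s)}.
\]
The inequality holds because the left side decreases with $N$ and is concave in $\zeta$, while the right side is its chord at $N=N_s$. We integrate, use (\ref{komar}) and solve for $D$:
\begin{equation}
\frac DM\le\frac{1-z^2/4}{1+z}+\Bigl(1+\frac z2\Bigr)\frac{\cal K}M.\label{D2}
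\end{equation}

It remains to compare $D$ with the charge. On a curved target (\ref{E2}) is not a conservation law, so we work with the target distance $\chi$ from $\varphi_0$. We make two further assumptions.

(a) The scalars take values in a normal geodesic ball about $\varphi_0$ on which $\chi$ is convex. This always holds for a single field, and for complete, simply connected targets of non-positive curvature.

(b) Either there is no ergoregion, or $\Pi^A=0$. The latter holds for circular axisymmetric bodies, with or without ergoregions.

Let $\alpha_*\ge0$ be a constant such that $-\alpha^A\partial_A\chi\le\alpha_*$ at all points of the matter where $\varphi\ne\varphi_0$. One may always take the maximum of $|\alpha|$ in the matter. In the class $C_0$ one may also take $\alpha_*=|\alpha_0|$. Indeed, $\alpha^A\partial_A\chi$ is the derivative of $\ln\Omega$ along a unit-speed geodesic from $\varphi_0$. It starts at a value $\ge-|\alpha_0|$ and does not decrease.

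The function $\chi_\varepsilon=(\chi^2+\varepsilon^2)^{1/2}$ is smooth and convex. By (\ref{E2}),
\[
\Box\chi_\varepsilon=g^{ij}\partial_i\varphi^A\partial_j\varphi^B\,\nabla_A\nabla_B\chi_\varepsilon+4\pi(\rho-P)\,\alpha^A\partial_A\chi_\varepsilon,
\]
where $g^{ij}=h^{ij}-\beta^i\beta^j/N^2$. The first term is non-negative by (a) and (b). Therefore
\[
\nabla_i\bigl(Ng^{ij}\partial_j\chi_\varepsilon\bigr)=N\Box\chi_\varepsilon\ge-4\pi\alpha_*N(\rho-P).
\]
Suppose $Q^A\ne0$. We integrate over the region inside a large coordinate sphere, let $\varepsilon\to0$, and then send the sphere to infinity. Since $\chi\simeq|Q|/r$, the flux tends to $-4\pi|Q|$. Hence $|Q|\le\alpha_*D$, which is also true for $Q^A=0$. Together with (\ref{D1}) and (\ref{D2}), this proves our first result.

\emph{A body with $0\le P\le\rho$ which satisfies {\rm(a)} and {\rm(b)} obeys}
\begin{align}
q&\le\alpha_*\,\frac{1+z/2}{1+z}&&\text{\it for any shape and spin,}\label{main1}\\
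q&\le\alpha_*\,\frac{1-z^2/4}{1+z}&&\text{\it for any shape, if it is static.}\label{main2}
\end{align}
\emph{In the class $C_0$ these bounds hold with $\alpha_*=|\alpha_0|$.}

The bound (\ref{main2}) vanishes at $z=2$, the limiting redshift known from spherical bodies in general relativity \cite{Andreasson}.

There is also a form that is independent of the coupling function. In terms of the Jordan-frame kinetic matrix $\gamma^J_{AB}$ of \cite{OP16}, we have $\gamma_{AB}=\frac12\Omega^2\gamma^J_{AB}+3\alpha_A\alpha_B$. If $\gamma^J_{AB}\ge0$, contraction with $\alpha^A\alpha^B$ gives $|\alpha|^2\le1/3$. In all such theories (\ref{main1}) and (\ref{main2}) hold with $\alpha_*=1/\sqrt3$, also for spontaneously scalarized bodies.

\section{Brans-Dicke bodies}

For constant $\alpha>0$, integration of (\ref{E2}) gives $Q=\alpha D$. Neither $P\le\rho$ nor (b) is then needed. Write $Q=\alpha(1-2s)M$, where $s$ is the sensitivity. Its positivity is immediate from (\ref{komar}); the virial inequality supplies its size. By (\ref{komar}), $D=2\int N\rho\,dV-M+{\cal K}$, and also $D\le\int N\rho\,dV$. Hence (\ref{vir2}) yields
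\begin{equation}
s\ge\frac z{4(1+z)}\quad\text{for every body},\qquad s\ge\frac z{2(1+z)}\quad\text{for static ones}.\label{sens}
\end{equation}

For static bodies we can also obtain a bound in terms of the observable, Jordan-frame redshift. We use Buchdahl's mixing of the lapse with the scalar \cite{Buchdahl}. Let $\nu=\ln N$ and $\hat h_{ij}=N^2h_{ij}$. Then
\begin{align*}
\hat\Delta\nu&=4\pi N^{-2}(\rho+P),\qquad\hat\Delta\varphi=4\pi\alpha N^{-2}(\rho-P),\\
\hat R&=2|\hat\nabla\nu|^2+2|\hat\nabla\varphi|^2-16\pi N^{-2}P.
\end{align*}
With $k=\sqrt{1+\alpha^2}$, define
\[
\nu_1=\frac{\nu+\alpha(\varphi-\varphi_0)}k,\qquad N_1=e^{\nu_1},\qquad h_1=N_1^{-2}\hat h,
\]
\[
P_1=\frac{N_1^2}{N^2}\,P,\qquad\rho_1=\frac{N_1^2}{N^2}\,\frac{k^2\rho-(k-1)(k+2)P}k.
\]
The scalar curvature of $h_1$ is $N_1^2(\hat R+4\hat\Delta\nu_1-2|\hat\nabla\nu_1|^2)$. Moreover $|\hat\nabla\nu_1|^2\le|\hat\nabla\nu|^2+|\hat\nabla\varphi|^2$. It follows that
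\[
R_{h_1}\ge16\pi\rho_1,\qquad\Delta_1N_1=4\pi N_1(\rho_1+P_1).
\]
The pair $(N_1,h_1)$ has the asymptotic form (\ref{asym}) with mass $M_1=(M+\alpha Q)/k$.

If $\rho_1\ge0$, the bound (\ref{vir2}) applies to these data. Since $M_1=\int N_1(\rho_1+P_1)\,dV_1$ and $N_1P_1\,dV_1=NP\,dV$, it becomes
\[
\frac{\alpha M-Q}{2\alpha}=\int NP\,dV\ge\frac{M_1}2\,(1-N_{1s}).
\]
Now $N_1^k=N\Omega/\Omega(\varphi_0)$ is the Jordan-frame lapse. Thus $N_{1s}=(1+\tilde z)^{-1/k}$, where $\tilde z$ is the least Jordan-frame redshift in the body. Using (\ref{mu}), we arrive at our second result.

\emph{In Brans-Dicke theory, a static body of any shape with $(k-1)(k+2)P\le k^2\rho$ obeys}
\begin{equation}
\frac1\mu\ge1+\frac{\alpha^2}k\Bigl[1-(1+\tilde z)^{-1/k}\Bigr].\label{main3}
\end{equation}

The hypothesis follows from $P\le\rho$ if $\omega\ge-4/3$. It follows from the dominant energy condition, which gives $P\le3\rho$, if $\omega\ge1/4$. For small $\tilde z$ the right side of (\ref{main3}) is $1+\eta\tilde z/2+O(\tilde z^2)$, with $\eta=1/(\omega+2)$. This is Nordtvedt's value for a thin shell, so the leading coefficient is optimal for every $\omega$.

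\section{Spherical bodies}

Consider now a static, spherically symmetric body with a regular centre, in a theory of class $C_\lambda$. We assume $0\le P\le\rho$ and a radial pressure $p_r\ge0$, where $P=p_r+2p_t$. No condition on the curvature of the target is needed. Write
\[
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\left[dx^2+r(x)^2(d\theta^2+\sin^2\theta\,d\phi^2)\right].
\]
A prime denotes $d/dx$, covariant on target vectors. A bar denotes multiplication by $4\pi r^2e^{-2\nu}$. Introduce
\[
X=r\nu',\qquad Y^A=r\varphi'^A,\qquad Y=|Y^A|,\qquad W=r'-1,
\]
all of which vanish at the centre. The field equations become
\begin{align}
(rX)'&=\bar\rho+\bar P,\label{s1}\\
(rY^A)'&=\alpha^A(\bar\rho-\bar P),\label{s2}\\
2(rW)'&=2\bar P+W^2-X^2-Y^2,\label{s3}\\
(1+W)^2&=1+X^2+Y^2+2\bar p_r.\label{s4}
\end{align}
Here (\ref{s3}) is the tangential equation $rr''=2\bar p_t-X^2-Y^2$ combined with (\ref{s4}).

From (\ref{s4}) and continuity, $W\ge0$. Next,
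\[
[r(X-W)]'=\bar\rho+\tfrac12Y^2+\tfrac12(X+W)(X-W).
\]
This is a linear equation for $r(X-W)$ with a non-negative source, and $(X+W)/r$ is bounded at the centre. Hence $X\ge W$. The combination $Z:=X-2W$ then satisfies
\begin{equation}
(rZ)'=\bar\rho-\bar P+X^2-W^2+Y^2\ \ge\ \bar\rho-\bar P+Y^2,\label{Z}
\end{equation}
so that $Z\ge0$.

Let $Q^A\ne0$, and let $x_0\ge0$ be the last zero of $Y$. For $x>x_0$ we have $Y>0$ and $Z>0$, and we define
\[
e^A=Y^A/Y,\qquad\alpha_e=\langle\alpha,e\rangle,\qquad f=Y/Z.
\]
Equation (\ref{s2}) splits into $(rY)'=\alpha_e(\bar\rho-\bar P)$ and $rY\,e'^A=(\bar\rho-\bar P)(\alpha^A-\alpha_ee^A)$. With (\ref{Cl}), (\ref{Z}) and $X=Z+2W$, this gives
\begin{align*}
r\alpha_e'&=Ye^Ae^B\nabla_A\alpha_B+\frac{\bar\rho-\bar P}Y\left(|\alpha|^2-\alpha_e^2\right)\ge-Y(1+\alpha_e^2),\\
rf'&=\frac{\bar\rho-\bar P}Z(\alpha_e-f)-Y(1+f^2)-f\Bigl(4W+\frac{3W^2}Z\Bigr).
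\end{align*}
The difference $\delta:=\alpha_e-f$ therefore obeys
\begin{equation}
r\delta'\ge-\Bigl[\frac{\bar\rho-\bar P}Z+Y(\alpha_e+f)\Bigr]\delta.\label{delta}
\end{equation}

We claim that $\delta\ge0$ for all $x>x_0$. Note first that
\begin{equation}
rY=\int_{x_0}^x\alpha_e(\bar\rho-\bar P)\,dx,\qquad rZ\ge\int_{x_0}^x(\bar\rho-\bar P)\,dx,\label{ints}
\end{equation}
so $f$ is bounded. So is $Y/r=|\varphi'|$. Suppose that $\delta(x_1)<0$. Wherever $\delta<0$, (\ref{delta}) gives $\delta'\ge C\delta$ with a constant $C>0$. Integrating backwards, we obtain $\delta\le-\varepsilon$ on $(x_0,x_1]$ for some $\varepsilon>0$. Let $f_*>0$ be the supremum of $f$ on this interval. Then $\alpha_e\le f_*-\varepsilon$ there, and (\ref{ints}) gives $f_*\le\max(f_*-\varepsilon,0)$. This contradiction proves the claim.

Outside the matter we have the known exterior solution \cite{Just,DEF}, with $rX=M$ and $rY=|Q|$. The scalars run along a target geodesic whose unit tangent $e^A$ tends to $Q^A/|Q|$. Put
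\[
L=\ln(1+z),\qquad k_q=\sqrt{1+q^2},\qquad\tau=\tanh(k_qL/2).
\]
Since $|\varphi'|=q\nu'$, the geodesic has length $qL$. By (\ref{s4}) we may write $k_qX=\sinh\ell$ and $1+W=\cosh\ell$. Equation (\ref{s1}) then gives $\ell=-k_q\nu$. At the surface, therefore,
\begin{equation}
Z/X=1-2k_q\tau>0,\qquad\alpha_e\ge f=\frac q{1-2k_q\tau}.\label{surf}
\end{equation}
By (\ref{Cl}), $\arctan\alpha_e$ decreases along the geodesic by at most $\lambda$ per unit length. This proves our third result.

\emph{In a theory of class $C_\lambda$, a static spherical body with $p_r\ge0$, $0\le P\le\rho$ and $Q^A\ne0$ obeys $2k_q\tau<1$ and}
\begin{equation}
\arctan\frac{\langle\alpha_0,Q\rangle}{|Q|}\ \ge\ \arctan\frac q{1-2k_q\tau}-\lambda qL.\label{main4}
\end{equation}

To make this explicit, call the arctangent on the right $\Theta(L)$, at fixed $q$. Then $\Theta(0)=\arctan q$, and
\[
\frac1q\frac{d\Theta}{dL}=1+\frac{\tau(4/k_q-5\tau)}{1-4\tau/k_q+4\tau^2}\ge1+\frac{3\tau}{2k_q}\ge1+\frac23L.
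\]
In the first inequality we used $\tau<1/(2k_q)$, which puts the denominator in $(0,1]$. In the second we used $\tanh u\ge u/\ln3$ for $0\le\tanh u\le1/2$. Hence $\Theta\ge\arctan q+qL+qL^2/3$. By convexity of the tangent, (\ref{main4}) implies
\begin{equation}
\langle\alpha_0,q\rangle\ge q^2\Bigl\{1+(1+q^2)\bigl[(1-\lambda)L+\tfrac13L^2\bigr]\Bigr\},\label{ball}
\end{equation}
which is trivially true for $Q^A=0$ as well. In particular, throughout the class $C_1$,
\begin{equation}
q\le\frac{|\alpha_0|}{1+\frac13\ln^2(1+z)}.\label{main5}
\end{equation}

We now show that (\ref{main4}) is optimal. Take a single field and a thin shell \cite{BB} with a flat interior. Integrating (\ref{s1})--(\ref{s3}) across the shell gives the surface values $Y_s=\alpha(\varphi_s)Z_s$, that is,
\begin{equation}
q=\alpha(\varphi_s)(1-2k_q\tau),\qquad\varphi_s=\varphi_0-qL,\label{shell}
\end{equation}
where we take $\alpha>0$. In the theory with $\alpha=\tan[\theta_0-\lambda(\varphi-\varphi_0)]$, condition (\ref{Cl}) is an equality, and so is (\ref{main4}). Every pair $q,z>0$ with $2k_q\tau<1$ occurs for a suitable $\theta_0\in(0,\pi/2)$. The cases $\lambda=0$ and $\lambda=1$ are the Brans-Dicke and Barker theories.

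These shells are limits of smooth admissible bodies. Let $b(x)\ge0$ be a narrow bump of unit integral at the radius $r_s$, and let $j(x)=\int^xb$. Solve (\ref{s1})--(\ref{s3}) with $\bar\rho+\bar P=r_sX_sb$ and $\bar P=r_swb$, where $w$ is close to $W_s$. Then $0\le P\le\rho$. Defining $\bar p_r$ by (\ref{s4}), one finds
\[
(r\bar p_r)'=(1+W)\bar P-X(\bar\rho+\bar P)-\alpha Y(\bar\rho-\bar P).
\]
As the width shrinks, $2\bar p_r$ at the outer edge tends to $(1+w)^2-1-X_s^2-\alpha^2(X_s-2w)^2$. This changes sign at $w=W_s$, so $w$ can be chosen to make $p_r$ vanish outside. The right side of the last equation is then $r_sW_sb\,[1-2j+o(1)]$. Thus $r\bar p_r$ rises for $j<1/3$, falls to zero for $j>2/3$, and is close to $r_sW_sj(1-j)>0$ in between. Hence $p_r\ge0$.

The restriction $\lambda\le1$ is optimal too. In any single-field theory, (\ref{shell}) gives
\[
q=\alpha_0\Bigl[1-\Bigl(1+\alpha^2+\frac{d\alpha}{d\varphi}\Bigr)_{\varphi_0}L+O(L^2)\Bigr].
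\]
By (\ref{eta}), light shells have $q>\alpha_0$ if $\eta<0$. Together with (\ref{main5}) this gives a characterization: \emph{for a single field with nowhere vanishing $\alpha$, the bound $q\le|\alpha_0|$ holds for all these spherical bodies and all $\varphi_0$ if and only if $\eta\ge0$ everywhere.}

Finally, the shell shows how little is lost without symmetry. In Brans-Dicke theory with $\alpha\to0$, it has $q/\alpha=(2-z)/(2+z)$. The bound (\ref{main2}) exceeds this by the factor $(1+z/2)^2/(1+z)$, which is less than $1.02$ for $z\le0.3$.

\section{Conclusions}

The central results are the charge-mass inequalities (\ref{main1})--(\ref{main2}) for bodies without spatial symmetry, their Brans-Dicke form (\ref{main3}), and the optimal spherical inequality (\ref{main4}). Inserted into (\ref{eom}), they constrain the motion of self-gravitating bodies at any field strength.

They also supply a converse to the equivalence principle of \cite{OP16}. If $\alpha_0\ne0$ and $\ln\Omega$ is convex, none of the bodies considered here falls like a test body, and
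\[
1-\mu\ge\frac{|\alpha_0|^2}{1+|\alpha_0|^2}\,\frac z{2(1+z)}.
\]
For spherical bodies the violation persists in the whole class $C_1$. Tuning the Nordtvedt parameter to zero, as in Barker's theory, postpones it only to second order in the redshift. At $z=0.3$, the charge-to-mass ratio in the class $C_0$ lies more than $24\%$ below the test-body value for a static body, and more than $11\%$ below it for a rotating one.

The scope of these statements should be kept in mind. They concern the leading-order law (\ref{eom}) for horizon-free bodies that are small compared with the range of the scalars, so screening by the potential is not covered. The condition $P\le\rho$ cannot simply be dropped for general convex couplings, since stars that violate it can carry charge even when $\alpha_0=0$ \cite{MO}. We have not determined the best bounds for non-spherical bodies at intermediate redshift, nor whether (\ref{main5}) has an analogue without spherical symmetry.

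\end{document}
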